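\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\der}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}

\begin{document}
\title[Representations of $n$-Lie algebras in any characteristic]
{Representations of vector product $n$-Lie algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_n$, $n\ge3$, be the vector product $n$-Lie algebra over an algebraically closed field. For every characteristic $p>0$, including $p=2$, we classify all irreducible $V_n$-modules and compute their dimensions. For odd $p$, modules with a given nonzero $p$-character reduce to $sl_2$-modules by a Morita equivalence. There are $[\frac{n+1}2](p-1)+1$ irreducible restricted modules, and their dimensions are coefficients of explicit rational functions.
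\end{abstract}

\maketitle

\section{Introduction}

An {\it $n$-Lie algebra} \cite{Fil} is a vector space $A$ with an alternating $n$-linear bracket for which all operators
$$\ad(a_1\wedge\cdots\wedge a_{n-1}):b\mapsto[a_1,\ldots,a_{n-1},b]$$
are derivations. An {\it $A$-module} is a space $M$ with an $n$-Lie structure on $A\oplus M$ such that $A$ is a subalgebra, $M$ is an ideal, and brackets with two arguments from $M$ vanish.

Throughout, $K$ is an algebraically closed field of characteristic $p\ge0$, and
$$n\ge3,\qquad N=n+1,\qquad r=[N/2].$$

{\bf Example.} Let $V=K^N$, with the symmetric form $(e_i,e_j)=\delta_{ij}$. The bracket $[e_1,\ldots,\hat e_i,\ldots,e_N]=(-1)^ie_i$ defines on $V$ the {\it vector product algebra} $V_n$. Its operators $\ad$ span the Lie algebra $\g=\wedge^2V$, where
$$(a\wedge b)c=(b,c)a-(a,c)b.$$
For $p\ne2$ we have $\g=so_N$. A $V_n$-module is a $\g$-module that satisfies certain quadratic relations (Lemma \ref{pres}).

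For $K={\bf C}$, Dzhumadil'daev \cite{Dz} proved that finite-dimensional $V_n$-modules are completely reducible, and that the irreducible ones have highest weights $(t,0,\ldots,0)$. B\u alibanu and van de Leur \cite{BL} then found all irreducible highest weight modules and the primitive ideals, again over ${\bf C}$. Later work, such as \cite{OS}, concerns infinite-dimensional complex $n$-Lie algebras. We know of no earlier classification for $p>0$ and $n\ge3$. The case $n=2$, $p>2$ is the theorem of Rudakov and Shafarevich on $sl_2$ \cite{RS}. Here we solve the problem for all $p$ and all $n\ge3$.

For $p>2$, a module has {\it $p$-character} $\chi\in\g^*$ if $x^p-x^{[p]}$ acts on it as $\chi(x)^p$ for all $x\in\g$. Every irreducible module has a $p$-character. We view $\chi$ as an alternating form on $V$. It has rank two when
\begin{equation}\label{chi}
\chi(a\wedge b)=(\alpha,a)(\beta,b)-(\alpha,b)(\beta,a)
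\end{equation}
with $\alpha,\beta\in V$ independent. The plane $\Pi_\chi=\langle\alpha,\beta\rangle$ then depends only on $\chi$.

For $0\le d\le r(p-1)$ write $d=k(p-1)+t$, where $0\le k<r$ and $0\le t\le p-1$, and define the weight
$$\lambda(d)=(\underbrace{p-1,\ldots,p-1}_k,t,0,\ldots,0)\in{\bf Z}^r.$$
For an integer $\ell=\sum_ia_ip^i$ with digits $0\le a_i<p$ put
$$\Theta_\ell(y)=\prod_{i\ge0}\frac{1-y^{2(p-a_i)p^i}}{1-y^{2p^{i+1}}}.$$
Only the nonzero digits contribute to this product.

\begin{thm}\label{main}
{\rm i)} All finite-dimensional $V_n$-modules are completely reducible if and only if $p=0$. For $p=0$ the irreducible ones are the $so_N$-modules of highest weight $(t,0,\ldots,0)$, $t\in{\bf Z}_{\ge0}$. For $p>0$ every irreducible module is finite-dimensional.

{\rm ii)} Let $p>2$ and $\chi\ne0$. Nonzero $V_n$-modules with $p$-character $\chi$ exist if and only if $\chi$ has rank two. The irreducible ones are then as follows.
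$$\begin{array}{c|c|c}
\text{rank of $(\ ,\ )$ on }\Pi_\chi&\text{number of modules}&\text{dimensions}\\ \hline
2&p&p^{n-1}\\
1&(p+1)/2&p^{n-1}\\
0&p&jp^{n-2},\ \ j=1,\ldots,p
\end{array}$$
All modules with $p$-character $\chi$ are completely reducible in the first case, and only in that case.

{\rm iii)} Let $p>2$. There are exactly $r(p-1)+1$ irreducible $V_n$-modules with $p$-character $0$. They are the irreducible restricted $so_N$-modules $L_d$ of highest weight $\lambda(d)$ mod $p$, where $0\le d\le r(p-1)$. Put $\ell=\frac{N(p-1)}2-d+1$. The coefficient of $y^d$ in
$$(1-y^2)\Big(\frac{1-y^p}{1-y}\Big)^N\Theta_\ell(y)$$
equals $\dim L_d$ if $\ell\ge p$, and $2^r\dim L_d$ if $\ell<p$.

{\rm iv)} Let $p=2$. The following is a list, without repetitions, of the irreducible $V_n$-modules.
\begin{itemize}
\item One module for each integer $0\le k\le N/2$. Its dimension is $\binom Nk$ if $k<N/2$, and $\frac12\binom Nk$ if $k=N/2$.
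\item One module for each pair $(Z,c)$, where $Z\in\Mat_n(K)$ has rank one, $c\in K$ and $c^2+c=\tr Z$, up to $(Z,c)\sim(Z^T,c+N)$. Its dimension is $2^{n-1}$ if $N$ is even and $Z=Z^T$, and $2^n$ otherwise.
\end{itemize}
\end{thm}

The case $p=0$ is Dzhumadil'daev's theorem and is included for completeness. The proof of iii) also gives characters of representations of the orthogonal group. Let $L(\mu)$ be the irreducible rational $Spin(V)$-module of highest weight $\mu$. For even $N$, let $\mu^-$ be $\mu$ with the sign of its last coordinate changed.

\begin{crl}\label{char}
In the notation of {\rm iii)}, let $\varepsilon$ run over the $N$ weights of $V$. The coefficient of $y^d$ in
$$(1-y^2)\,\Theta_\ell(y)\prod_\varepsilon\frac{1-y^pe^{p\varepsilon}}{1-ye^{\varepsilon}}$$
is $\ch L(\lambda(d))+\ch L(\lambda(d)^-)$ if $N$ is even and $\ell<p$, and $\ch L(\lambda(d))$ otherwise.
\end{crl}

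For $n=3$ the formula gives $\dim L_d=(d+1)^2$ for $d<p$, and $\dim L_{p-1+t}=t(p-t)$ for $0<t<p$. For $n=4$ and $p=5$ it gives $1,5,13,30,55,86,115,12,20$.

{\bf Remark.} Several tools come from earlier work. The realization by differential operators in Section 2 is the angular momentum algebra, see \cite{FH}. Inverting a highest root vector to split off a Weyl algebra, as in Section 3, is a device used by Joseph \cite{Jo}. Section 4 uses the action of the symplectic group on truncated polynomials, whose constituents are the modules of \cite{SZ}. Reading characters from tilting multiplicities for a dual pair is the method applied to exterior algebras in \cite{AR} and, for $Sp\times SL_2$, by Foulle \cite{Fou}. For earlier dimension formulas for particular $Spin(V)$-modules see \cite{Cav}. We do not claim the case $d<p$ of the corollary as new.

\section{$n$-Lie modules over $V_n$}

Put $\rho(a_1\wedge\cdots\wedge a_{n-1})m=[a_1,\ldots,a_{n-1},m]$. The module axioms say that
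\begin{equation}\label{ax1}
[\rho(\omega),\rho(\omega')]=\rho(\ad(\omega)\,\omega'),\qquad\omega,\omega'\in\wedge^{n-1}V,
\end{equation}
and that for $b\in\wedge^{n-2}V$,
\begin{equation}\label{ax2}
\rho([a_1,\ldots,a_n]\wedge b)=\sum_{m=1}^n(-1)^{n-m}\rho(a_1\wedge\cdots\hat a_m\cdots\wedge a_n)\,\rho(a_m\wedge b).
\end{equation}
Let $e_{ij}=e_i\wedge e_j\in\g$. Let $U$ be the quotient of $U(\g)$ by the relations
$$R_{ijkl}=e_{ij}e_{kl}+e_{ik}e_{lj}+e_{il}e_{jk}=0,\qquad i,j,k,l\text{ distinct}.$$
The next lemma is in \cite{Dz} for $K={\bf C}$. We check it in all characteristics.

\begin{lm}\label{pres}
$V_n$-modules are the same as $U$-modules.
\end{lm}

{\bf Proof.} For $i<j$, the map $\ad$ sends $e_1\wedge\cdots\hat e_i\cdots\hat e_j\cdots\wedge e_N$ to $(-1)^{N+i+j}e_{ij}$. So it identifies $\wedge^{n-1}V$ with $\g$, and (\ref{ax1}) says that $\rho$ is a representation of $\g$.

In (\ref{ax2}) it suffices to take for $a_1,\ldots,a_n$ the basis vectors other than $e_i$, and for $b$ the product of the basis vectors other than $e_j,e_k,e_l$, where $j<k<l$. Up to the common sign $(-1)^{N+j+k+l+1}$, the elements $e_j\wedge b$, $e_k\wedge b$, $e_l\wedge b$ are $e_{kl}$, $e_{lj}$, $e_{jk}$. The other $e_s\wedge b$ vanish. If $a_m=e_s$, then $(-1)^{n-m}a_1\wedge\cdots\hat a_m\cdots\wedge a_n$ sends $e_s$ to $(-1)^ie_i$, so it equals $(-1)^ie_{is}$. Thus (\ref{ax2}) reads
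$$\rho(e_i\wedge b)=\sum_{s\ne i}\rho(e_{is})\rho(e_s\wedge b).$$
For $i\notin\{j,k,l\}$ this is $R_{ijkl}=0$. For $i=j$ it is $e_{kl}=[e_{jl},e_{jk}]$, which holds in $\g$. The cases $i=k$ and $i=l$ follow by cyclic symmetry. $\square$

\medskip
Let $D_N$ be the Weyl algebra with generators $x_i,\der_i$, $1\le i\le N$. For $a=\sum a_ie_i$ put $x_a=\sum a_ix_i$ and $\der_a=\sum a_i\der_i$. There is a homomorphism
$$\phi:U\to D_N,\qquad a\wedge b\mapsto x_a\der_b-x_b\der_a.$$
Indeed, each monomial in $\phi(R_{ijkl})$ involves four distinct indices, so its factors commute, and $\phi(R_{ijkl})=0$ is the Pl\"ucker identity. In particular the symmetric algebra $S(V)$ is a $V_n$-module.

\begin{lm}\label{nonss}
If $p>0$, the module $S^p(V)$ is not completely reducible.
\end{lm}

{\bf Proof.} Let $u=e_1+\sqrt{-1}\,e_2$. The nonzero element $u^p=(u\wedge e_3)(u^{p-1}e_3)$ is killed by $\g$. But a completely reducible module $M$ has $M^{\g}\cap\g M=0$. $\square$

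\medskip
For the rest of this section let $p\ne2$. Put $x\circ y=(xy+yx)/2$. In $U$ we have
\begin{equation}\label{R}
(a\wedge b)\circ(c\wedge d)+(a\wedge c)\circ(d\wedge b)+(a\wedge d)\circ(b\wedge c)=0
\end{equation}
for all $a,b,c,d\in V$, because the left side is alternating and equals $R_{ijkl}$ on distinct basis vectors.

Choose mutually orthogonal hyperbolic planes $\langle u_i,v_i\rangle$, $1\le i\le r$, with $u_i,v_i$ isotropic and $(u_i,v_i)=1$. For odd $N$ complete these vectors to a basis by an orthogonal unit vector $w$. The coordinates of a weight are its values on $h_i=u_i\wedge v_i$. The positive root vectors are $u_i\wedge u_j$ and $u_i\wedge v_j$ for $i<j$, and, for odd $N$, the $u_i\wedge w$. The following condition appears over ${\bf C}$, in other coordinates, in \cite{BL}.

\begin{lm}\label{hw}
If a $U$-module has a nonzero vector of weight $\mu$ killed by all positive root vectors, then $(\mu_i+1)\mu_j=0$ in $K$ for all $i<j$.
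\end{lm}

{\bf Proof.} Apply (\ref{R}) with $(a,b,c,d)=(u_i,v_i,u_j,v_j)$ to this vector. Since
$$[u_i\wedge u_j,v_j\wedge v_i]=h_i+h_j,\qquad[u_i\wedge v_j,v_i\wedge u_j]=h_j-h_i,$$
we get $\mu_i\mu_j+\frac12(\mu_i+\mu_j)+\frac12(\mu_j-\mu_i)=0$. $\square$

\section{Modules with nonzero $p$-character}

In this section $p>2$. The map $\xi(x)=x^p-x^{[p]}$ from $\g$ to the centre of $U(\g)$ is $p$-semilinear \cite{J2}. Let $U_\chi$ be the quotient of $U$ by the relations $\xi(x)=\chi(x)^p$. From $(x_i\der_j)^p-\delta_{ij}x_i\der_j=x_i^p\der_j^p$ and semilinearity on $gl_N$ we obtain
\begin{equation}\label{xi}
\phi(\xi(a\wedge b))=x_a^p\der_b^p-x_b^p\der_a^p.
\end{equation}

Put $z=u_1\wedge u_2$ and $\fa=u_1\wedge V+u_2\wedge V$. Let $w_1,\ldots,w_{N-4}$ be an orthonormal basis of $\langle u_1,u_2,v_1,v_2\rangle^\perp$. Then $\fa$ is a subalgebra of dimension $2N-3$, with basis
$$z,\quad h_1,\quad h_2,\quad u_1\wedge v_2,\quad u_2\wedge v_1,\quad u_1\wedge w_i,\quad u_2\wedge w_i.$$
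It is a restricted subalgebra, since $h_i^{[p]}=h_i$ and the other basis matrices have zero cube. The element $z^p=\xi(z)$ is central.

\begin{lm}\label{loc}
The natural map $U(\fa)[z^{-p}]\to U[z^{-p}]$ is an isomorphism. In $U[z^{-p}]$ one has
\begin{equation}\label{pl}
\xi(z)\xi(a\wedge b)=\xi(u_1\wedge a)\xi(u_2\wedge b)-\xi(u_1\wedge b)\xi(u_2\wedge a).
\end{equation}
\end{lm}

{\bf Proof.} By (\ref{R}), $z\circ(a\wedge b)$ lies in the image of $U(\fa)$. Also $[z,a\wedge b]\in\fa$. So $z(a\wedge b)$ lies in that image, which proves surjectivity.

Complete $u_1,u_2$ to a basis of $V$. Under $\phi$, the symbols of the corresponding basis of $\fa$ are the $2\times2$ minors of a generic $2\times N$ matrix that involve one of its first two columns. These minors are algebraically independent. By the PBW theorem, $U(\fa)$ embeds in the domain $D_N$. Hence the composite
$$U(\fa)[z^{-p}]\to U[z^{-p}]\to D_N[\phi(z)^{-p}]$$
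is injective. So the first map is bijective and the second is injective. Now (\ref{pl}) follows from (\ref{xi}) and the Pl\"ucker identity. $\square$

\begin{thm}\label{morita}
Let $\chi\ne0$. Then $U_\chi=0$ unless $\chi$ has rank two. If $\chi$ is given by {\rm(\ref{chi})}, then
$$U_\chi\cong\Mat_{p^{n-2}}\big(U_\eta(sl_2)\big).$$
Here $U_\eta(sl_2)$ is the reduced enveloping algebra, and $\eta$ is nonzero semisimple, nonzero nilpotent, or zero according as the form on $\Pi_\chi$ has rank $2$, $1$ or $0$.
\end{thm}

{\bf Proof.} For distinct $i,j,k,l$, the four elements $(e_i\pm\sqrt{-1}e_k)\wedge(e_j\pm\sqrt{-1}e_l)$ add up to $4e_{ij}$. So $\chi$ is nonzero on some totally isotropic plane, and we may choose the basis so that $\chi(z)=1$. Then $z^p=1$ in $U_\chi$, and $U_\chi$ is a quotient of $U[z^{-p}]$. Define $\alpha,\beta$ by
$$(\alpha,a)=-\chi(u_2\wedge a),\qquad(\beta,a)=\chi(u_1\wedge a).$$
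If $U_\chi\ne0$, then (\ref{pl}) gives (\ref{chi}). Conversely, let $\chi$ have rank two. It satisfies the Pl\"ucker identity, so (\ref{chi}) holds with these $\alpha,\beta$. By (\ref{pl}), the relations $\xi(x)=\chi(x)^p$ for $x\in\g$ then follow from those for $x\in\fa$. By Lemma \ref{loc}, $U_\chi$ is a reduced enveloping algebra of $\fa$, and
$$\dim U_\chi=p^{2N-3}.$$

In $U_\chi$ put
$$Q_i=u_1\wedge w_i,\qquad P_i=z^{-1}(u_2\wedge w_i),$$
$$e=z(u_1\wedge v_2),\qquad f=z^{-1}(u_2\wedge v_1),\qquad h=h_1-h_2.$$
All these elements commute with $z$ and $h_2$, and $[h_2,z]=z$. The $P_i,Q_i$ satisfy the Weyl relations, with $[P_i,Q_j]=\delta_{ij}$. The elements $e,f,h$ satisfy the $sl_2$ relations. Their only nonzero commutators with the $P_i,Q_i$ are
$$[e,P_i]=Q_i,\quad[f,Q_i]=P_i,\quad[h,Q_i]=Q_i,\quad[h,P_i]=-P_i.$$
The elements
$$e_0=-\tfrac12\sum Q_i^2,\qquad f_0=\tfrac12\sum P_i^2,\qquad h_0=\sum(Q_iP_i+\tfrac12)$$
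also satisfy the $sl_2$ relations, and have the same commutators with the $P_i,Q_i$. Therefore $E=e-e_0$, $F=f-f_0$, $H=h-h_0$ commute with $P_i,Q_i,z,h_2$ and satisfy the $sl_2$ relations.

We compute $p$-th powers. We have $Q_i^p=(\beta,w_i)^p$, $P_i^p=-(\alpha,w_i)^p$ and $(Q_iP_i)^p-Q_iP_i=Q_i^pP_i^p$. Moreover $(\alpha,u_1)=(\beta,u_2)=1$ and $(\alpha,u_2)=(\beta,u_1)=0$. Since $E$ commutes with $e_0$, we have $E^p=e^p-e_0^p$, and similarly for $F$ and $H$. Hence $E^p=\eta(E)^p$, $F^p=\eta(F)^p$ and $H^p-H=\eta(H)^p$, where
\begin{align*}
\eta(E)&=(\beta,v_2)+\tfrac12\sum(\beta,w_i)^2=\tfrac12(\beta,\beta),\\
\eta(F)&=-(\alpha,v_1)-\tfrac12\sum(\alpha,w_i)^2=-\tfrac12(\alpha,\alpha),\\
\eta(H)&=(\beta,v_1)+(\alpha,v_2)+\sum(\alpha,w_i)(\beta,w_i)=(\alpha,\beta).
\end{align*}
Thus $\eta=0$ exactly when $\Pi_\chi$ is totally isotropic. The discriminant $\eta(H)^2+4\eta(E)\eta(F)$ is minus the Gram determinant of $\alpha,\beta$. So $\eta$ has the stated type.

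A Weyl algebra in one pair of generators, with their $p$-th powers set equal to scalars, is $\Mat_p(K)$. The relations $[h_2,z]=z$, $z^p=1$, $h_2^p-h_2=\chi(h_2)^p$ also define $\Mat_p(K)$, since $z$ permutes the $p$ spectral idempotents of $h_2$ cyclically. We obtain a homomorphism
$$\Mat_p(K)^{\otimes(N-3)}\otimes U_\eta(sl_2)\to U_\chi.$$
Its image contains $\fa$, so it is onto. Both sides have dimension $p^{2N-3}$. $\square$

\section{Restricted modules}

In this section $p>2$. Let $B=B(V)=S(V)/(a^p:a\in V)$, graded by degree. It is a $V_n$-module with $p$-character $0$, and a rational $O(V)$-module.

\begin{lm}\label{list}
The irreducible $V_n$-modules with $p$-character $0$ are the $L_d$, $0\le d\le r(p-1)$. They are pairwise non-isomorphic.
\end{lm}

{\bf Proof.} Irreducible restricted $\g$-modules are classified by their highest weights $\mu\in{\bf F}_p^r$ \cite[II.3]{J1}. By Lemma \ref{hw}, if $\mu_i\ne-1$, then all later coordinates vanish. So $\mu\equiv\lambda(d)$ for exactly one $d$. Conversely, $u_1^{p-1}\cdots u_k^{p-1}u_{k+1}^t\in B$ is a highest weight vector of weight $\lambda(d)$, so $L_d$ is a subquotient of $B$. $\square$

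\medskip
To find $\dim L_d$ we let the algebraic group $SL_2$ act on $B$. Denote by $\Delta(m)$, $\nabla(m)$, $T(m)$ its Weyl, dual Weyl and indecomposable tilting modules of highest weight $m$. We use the following facts \cite[II.4, II.E]{J1}, \cite{Don}.
\begin{itemize}
\item For $m<p$ the three modules coincide and are irreducible.
\item ${\rm Ext}^i(\Delta(m),\nabla(m'))$ is $K$ for $i=0$, $m=m'$, and is zero otherwise.
\item Modules with a Weyl filtration, and tilting modules, are closed under tensor products and direct summands.
\item If $Y$ has a Weyl filtration and lowest weight $-m$, then the natural map $Y_{-m}\otimes\Delta(m)\to Y$ is injective, and its cokernel has a Weyl filtration.
\end{itemize}
Let $\Gamma\subset SL_2$ be the unipotent subgroup that raises weights. In the next two lemmas $V$ may have any dimension $N\ge1$. Put $s=N(p-1)/2$ and $q=\sum x_i^2\in B$.

\begin{lm}\label{sl2}
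There is a rational action of $SL_2$ on $B(V)$ with the following properties.

{\rm a)} It commutes with $O(V)$, and $B(V'\perp V'')=B(V')\otimes B(V'')$.

{\rm b)} $B_d$ is the weight space of weight $d-s$. A generator of ${\rm Lie}\,\Gamma$ acts as multiplication by $q$.

{\rm c)} If $V=\langle u,v\rangle$ is a hyperbolic plane and $0\le t<p$, the $SO(V)$-weight space of weight $t$ is $\Delta(p-1-t)$, with basis $u^t(uv)^i$, $0\le i\le p-1-t$.

{\rm d)} $B$ is tilting. For $N\ge3$ it is self-dual as an $SO(V)\times SL_2$-module.
\end{lm}

{\bf Proof.} We have $\End B=D_N/(x_i^p,\der_i^p)$. The span of the generators is $V\otimes K^2$, and $O(V)\times SL_2$ preserves the commutator form on it. As $p>2$, the $p$-th power map is additive on this span. So $O(V)\times SL_2$ acts on $\End B$. The resulting homomorphism $SL_2\to PGL(B)$ lifts to $GL(B)$, since $SL_2$ is simply connected. The lift is unique, since $SL_2$ has no nontrivial characters. Uniqueness gives a).

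The $x_i$ have weight $1$, so $B_d$ has weight $d$ plus a constant. Symmetry of weights shows that the constant is $-s$. A generator of ${\rm Lie}\,\Gamma$ induces the derivation $\ad q$ of $\End B$. So it acts as $q$ plus a scalar, and the scalar vanishes by weights. This proves b).

The space in c) is a submodule by a). By b) it has the character of the irreducible module $\Delta(p-1-t)$, which proves c). In the same way, for $N=1$ the even and odd parts of $B$ are $\Delta(\frac{p-1}2)$ and $\Delta(\frac{p-3}2)$. So $B$ is tilting for $N=1$, and by a) for all $N$.

Multiplication by $\sqrt{-1}$ on $V\otimes K^2$ extends to an anti-automorphism of $\End B$ that commutes with $O(V)\times SL_2$. It is the adjoint map of a nondegenerate bilinear form on $B$, unique up to a scalar. For $N\ge3$ the group $SO(V)\times SL_2$ has no nontrivial characters, so it preserves this form. $\square$

\medskip
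For an $SL_2$-module $Y$ let $C(Y)$ be its space of $\Gamma$-coinvariants. Frobenius reciprocity gives
$$(C(Y)_{-m})^*=\Hom_{SL_2}(Y,\nabla(m)).$$
So $C$ is exact on modules with a Weyl filtration, and $\dim C(Y)_{-m}$ counts the factors $\Delta(m)$. Such a $Y$ has a canonical filtration with factors $C(Y)_{-m}\otimes\Delta(m)$, the largest $m$ being at the bottom.

Let $b_i\in\Delta(a)$ be a nonzero vector of weight $2i-a$, and let $b'$ be a lowest weight vector of $\Delta(c)$. Then
\begin{equation}\label{CG}
\text{the }b_i\otimes b',\ \ 0\le i\le\min(a,c),\ \text{ form a basis of }C(\Delta(a)\otimes\Delta(c)).
\end{equation}
Indeed, $b'$ generates $\Delta(c)$ over $\Gamma$, so the $b_i\otimes b'$ with $0\le i\le a$ span the coinvariants. They have distinct weights, and the Weyl factors of the tensor product are $\Delta(a+c-2i)$, $0\le i\le\min(a,c)$.

Write $C_d(V)$ for the image of $B_d$ in $C(B(V))$. The next lemma is the main step in the proof of iii).

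\begin{lm}\label{key}
Let $V=\langle u,v\rangle\perp W$ with $W\ne0$, and let $0\le t<p$. Suppose that $0\ne f\in C_d(V)$ has weight $t$ for $SO(\langle u,v\rangle)$, is fixed by $SO(W)$, and is killed by $u\wedge W$. If $\dim W=1$, suppose also that $t=0$ or $d<p$. Then $d=t$.
\end{lm}

{\bf Proof.} We use induction on $\dim V$. If $\dim W\ge2$, then $C_j(W)$ has no nonzero $SO(W)$-invariants for $j>0$. For $\dim W=2$ this follows from Lemma \ref{sl2} c). For $\dim W\ge3$ it is the induction hypothesis with $t=0$.

Put $a=p-1-t$ and $c=(p-1)\dim W/2$. The weight $t$ part of $C(B(V))$ is $C(\Delta(a)\otimes B(W))$. The canonical filtration of $B(W)$ induces on it an $SO(W)$-stable filtration with factors
$$C_j(W)\otimes C(\Delta(a)\otimes\Delta(c-j)),\qquad j=0,1,\ldots$$
Here $C_0(W)=K$ and $C_1(W)=W$. Let $w$ run over an orthonormal basis of $W$. By (\ref{CG}), the first two steps together have the basis
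\begin{equation}\label{basis}
\begin{array}{ll}
u^t(uv)^i,&0\le i\le\min(a,c),\\
u^t(uv)^iw,&0\le i\le\min(a,c-1).
\end{array}
\end{equation}
If $\dim W\ge2$, the invariant $f$ lies in the step $j=0$. If $\dim W=1$, there are only these two steps. Since $f$ is homogeneous, we may assume that it is one of the elements (\ref{basis}), and of the first kind unless $\dim W=1$. The derivation $u\wedge w$ sends $u,v,w$ to $0,-w,u$.

Let $f=u^t(uv)^i$ with $i>0$. Then
$$(u\wedge w)f=-i\,u^{t+1}(uv)^{i-1}w.$$
Here $0<i<p$ and $i-1\le\min(a-1,c-1)$. So this element is nonzero by (\ref{basis}) for the weight $t+1$, a contradiction.

Let $\dim W=1$ and $f=u^t(uv)^iw$. Then $i\le(p-3)/2$, and either of the extra assumptions gives $i<a$. Multiples of $q=2uv+w^2$ vanish in the coinvariants. Therefore
$$(u\wedge w)f=(2i+1)\,u^{t+1}(uv)^i.$$
This is again nonzero by (\ref{basis}). The only remaining possibility is $f=u^t$. $\square$

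\medskip
We return to $N\ge4$. For a tilting module $Y$ let $M_m(Y)$ be the image of the map
$$\Hom_{SL_2}(\Delta(m),Y)\to\Hom_{SL_2}(Y,\nabla(m))^*=C(Y)_{-m}$$
given by composition. It is well known that $\dim M_m(Y)$ is the multiplicity of $T(m)$ as a summand of $Y$. To see this, suppose that a composite $\Delta(m)\to T(m')\to\nabla(m)$ is nonzero. By the vanishing of ${\rm Ext}^1$, it comes from maps $T(m)\to T(m')\to T(m)$. Their composite is nonzero on the highest weight line, hence is invertible, so $m'=m$. Clearly $\dim M_m(T(m))=1$. Note also that transposition gives a natural isomorphism $M_m(Y)^*\cong M_m(Y^*)$.

\begin{thm}\label{howe}
Let $0\le d\le r(p-1)$, $m=s-d$ and $\lambda=\lambda(d)$. As an $SO(V)$-module, $M_m(B)$ is $L(\lambda)\oplus L(\lambda^-)$ if $N$ is even and $m<p-1$, and is $L(\lambda)$ otherwise.
\end{thm}

{\bf Proof.} Denote by $S$ the module claimed to be $M_m(B)$. For even $N$, the condition $m<p-1$ means exactly that $\lambda^-\ne\lambda$. So $S$ is self-dual.

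Let $f\in C_d(V)$ be a highest weight vector for the group $SO(V)$, of weight $\mu$. We show that $\mu$ is $\lambda$ or, for even $N$, $\lambda^-$. For even $N$ we may interchange $u_r$ and $v_r$, so assume that $\mu_r\ge0$. Since $\mu$ is a dominant weight of $B$, we have $0\le\mu_i\le p-1$. By Lemma \ref{hw},
$$\mu=(p-1,\ldots,p-1,t,0,\ldots,0),$$
where $0\le t<p$ and $t$ stands in some place $k+1\le r$.

Let $V'$ be the orthogonal complement of the first $k$ hyperbolic planes. By Lemma \ref{sl2} c), $f=u_1^{p-1}\cdots u_k^{p-1}f'$, where $f'\in C_{d'}(V')$ and $d'=d-k(p-1)$. The element $f'$ is a highest weight vector of weight $(t,0,\ldots,0)$. If $\dim V'=2$, then $d'=t$ by Lemma \ref{sl2} c). Otherwise write $V'=\langle u_{k+1},v_{k+1}\rangle\perp W$. The element $f'$ is killed by $u_{k+1}\wedge W$. It is fixed by a Borel subgroup of $SO(W)$, hence by $SO(W)$. If $\dim W=1$, then $k=r-1$ and $d'<p$. So Lemma \ref{key} gives $d'=t$. In all cases $\mu=\lambda$.

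The $\lambda$-weight space of $B$ is a tilting $SL_2$-module. Its lowest degree is $d$, attained by exactly one monomial. So it contains $T(m)$ once. Thus $\lambda$ has multiplicity one as a weight of $M=M_m(B)$, and for even $N$ so does $\lambda^-$.

The socle of $M\subseteq C_d(V)$ is nonzero and $O(V)$-stable. By what we have proved, it is $S$. The module $M$ is self-dual by Lemma \ref{sl2} d), so its head is also isomorphic to $S$. The highest weights of the summands of $S$ occur only once in $M$, so they do not occur in its radical. The radical therefore meets the socle trivially, and so it is zero. $\square$

\medskip
It remains to compute tilting multiplicities. For calculations of this kind see \cite{Fou}. We give a proof of the form that we need.

\begin{lm}\label{mult}
Let $Y$ be a tilting module with character $\ch Y\in{\bf Z}[X^{\pm1}]$, and let $\ell\ge1$. The multiplicity of $T(\ell-1)$ in $Y$ is the coefficient of $X^\ell$ in $(X-X^{-1})\,\ch Y\cdot\Theta_\ell(X^{-1})$, expanded in powers of $X^{-1}$.
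\end{lm}

{\bf Proof.} Put $f_\nu=(X-X^{-1})\ch T(\nu-1)$. Then $f_\nu=X^\nu-X^{-\nu}$ for $\nu<p$. Donkin's tensor product formula \cite{Don}, \cite[II.E]{J1} gives, for $j\ge1$ and $0<b<p$,
$$f_{pj}=f_j(X^p),\qquad f_{pj+b}=(X^b+X^{-b})f_j(X^p).$$
Let $c(\ell,\nu)$ be the coefficient of $X^\ell$ in $f_\nu\Theta_\ell(X^{-1})$. We prove by induction on $\nu\ge1$ that $c(\ell,\nu)=\delta_{\ell\nu}$ for all $\ell\ge0$. This is clear for $\ell\ge\nu$. It holds for $\ell=0$ because $f_\nu$ has no constant term. For $0<\ell<\nu<p$ it holds because $\Theta_\ell(y)\equiv1$ mod $y^{2(p-\ell)}$.

Now let $\nu=pj+b$ and $\ell=pk+a$, with $j\ge1$ and $0\le a,b<p$. We have
$$\Theta_\ell(X^{-1})=\frac{1-X^{2a-2p}}{1-X^{-2p}}\,\Theta_k(X^{-p}).$$
Only exponents congruent to $a$ mod $p$ matter, so $c(\ell,\nu)=0$ unless $b\equiv\pm a$. If $a=b=0$, then $c(\ell,\nu)=c(k,j)$. If $a\ne0$, the part of
$$(X^b+X^{-b})\,\frac{1-X^{2a-2p}}{1-X^{-2p}}$$
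with exponents congruent to $a$ is $X^a$ for $b=a$, and is $0$ for $b=p-a$. In every case $c(\ell,\nu)=\delta_{ab}\,c(k,j)$, which completes the induction. $\square$

\section{Modules in characteristic two}

Let $p=2$. Here we use the Weyl algebra $D=D_n$ in $n$ variables. Grade it by $\deg x_i=1$, $\deg\der_i=-1$, and denote the components by $D^j$. Let $\sigma$ be the automorphism of $D$ that interchanges $x_i$ and $\der_i$. Then $D^0\oplus D^{-1}\sigma$ is a subalgebra of the skew group algebra $D\rtimes\langle\sigma\rangle$.

\begin{lm}\label{two}
There is an isomorphism $U\cong D^0\oplus D^{-1}\sigma$ with
$$e_{ij}\mapsto x_i\der_j+x_j\der_i,\qquad e_{iN}\mapsto\der_i\sigma\qquad(i,j\le n).$$
\end{lm}

{\bf Proof.} We have $[\der_i\sigma,\der_j\sigma]=x_i\der_j+x_j\der_i$. This element is fixed by $\sigma$, and its commutator with $\der_k$ is $\delta_{ik}\der_j+\delta_{jk}\der_i$. So the assignment respects the bracket of $\g$. It kills $R_{ijkl}$ for $i,j,k,l\le n$, as $\phi$ does. In the image of $R_{ijkN}$ each monomial occurs twice. Hence we have a homomorphism.

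The elements $a_i=e_{iN}$ generate $U$, and they satisfy
$$a_ia_ka_j+a_ja_ka_i=\delta_{ik}a_j+\delta_{jk}a_i.$$
For distinct $i,j,k$ this is the sum of the relations $R_{ijkN}=0$ and $[[a_i,a_j],a_k]=0$. For $k=i\ne j$ it is $[a_i,[a_i,a_j]]=a_j$. The case $k=j\ne i$ is symmetric, and the case $i=j$ is trivial.

So $U$ is spanned by the words in the $a_i$ whose indices are nondecreasing along the odd places and along the even places. The leading terms of their images are the monomials $x^I\der^J$ with $|J|=|I|$ and $x^I\der^J\sigma$ with $|J|=|I|+1$, each taken once. Thus these words map to a basis. $\square$

\medskip
The elements $x_i^2,\der_i^2$ are central in $D$. Setting them equal to any scalars gives $\Mat_{2^n}(K)$. The element $\theta=\sum x_i\der_i$ satisfies $\theta^2+\theta=\sum x_i^2\der_i^2$.

\begin{lm}\label{graded}
The simple objects in the category of graded $D$-modules are:

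{\rm a)} the shifts of $\Lambda=K[x_1,\ldots,x_n]/(x_i^2)$;

{\rm b)} one module $Y(Z,c)$ for each matrix $Z$ of rank one and each root $c$ of $c^2+c=\tr Z$. On it $x_i^2\der_j^2$ acts as $Z_{ij}$. Its component of degree $j$ has dimension $2^{n-1}$, and $\theta$ acts there as $c+j$.
\end{lm}

{\bf Proof.} Let $Y$ be simple. Each nonzero $Y_j$ is irreducible over $D^0$, which is a quotient of $U(gl_n)$, so $Y_j$ is finite-dimensional. Hence endomorphisms of $Y$ of degree zero are scalars. In particular $\theta$ acts on $Y_j$ as $c+j$, with $c$ independent of $j$. Each $x_i^2$ and each $\der_i^2$ is zero or bijective on $Y$.

If all $\der_i^2$ are zero, the degrees of the cyclic module $Y$ are bounded below, so all $x_i^2$ are zero. The converse holds in the same way. In this case $Y$ is a graded module over $\End\Lambda$, hence a shift of $\Lambda$.

Otherwise some $\tau=x_i^2$ is bijective. Then $x_j^2=\alpha_j\tau$ and $\der_j^2=\beta_j\tau^{-1}$ on $Y$, with $\alpha_i=1$ and $\beta\ne0$. Put $Z=\alpha\beta^T$, so that $c^2+c=\tr Z$. The space $\bar Y=Y/(\tau-1)Y$ is a module over $D/(x_j^2-\alpha_j,\der_j^2-\beta_j)\cong\Mat_{2^n}(K)$. Each $Y_j$ maps isomorphically onto the $(c+j)$-eigenspace of $\theta$ in $\bar Y$. A submodule of $\bar Y$ is the sum of its two eigenspaces, so it defines a graded submodule of $Y$. Hence $\bar Y$ is the irreducible module of dimension $2^n$, and $(Z,c)$ determines $Y$. The invertible operator $x_i$ interchanges the eigenspaces, so each has dimension $2^{n-1}$.

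Conversely, given $Z=\alpha\beta^T\ne0$ and $c$, let $Y_j$ be the $(c+j)$-eigenspace in that irreducible module. This defines a graded module. It is simple, because some $x_i^2$ and some $\der_j^2$ identify the components of equal parity in both directions. $\square$

\medskip
For a graded $D$-module $Y$, let $e_{iN}$ act on $Y_0\oplus Y_1$ by $x_i:Y_0\to Y_1$ and $\der_i:Y_1\to Y_0$. The next proof shows that this defines a $V_n$-module $\Phi(Y)$. For simple $Y$ it is nonzero exactly in the following cases:
\begin{itemize}
\item $Y_0=\Lambda_{k-1}$ and $Y_1=\Lambda_k$, where $0\le k\le N$; then $\dim\Phi(Y)=\binom Nk$;
\item $Y=Y(Z,c)$; then $\dim\Phi(Y)=2^n$.
\end{itemize}

\begin{thm}\label{even}
The irreducible $V_n$-modules correspond bijectively to the orbits of the involution
$$k\mapsto N-k,\qquad(Z,c)\mapsto(Z^T,c+N)$$
on these parameters. An orbit of length two gives the module $\Phi(Y)$. For a fixed parameter, $\Phi(Y)$ has two composition factors, both isomorphic to the corresponding irreducible module.
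\end{thm}

{\bf Proof.} Let $\mathcal A$ be the algebra of matrices $(m_{ab})_{a,b\in\{0,1\}}$ with $m_{ab}\in D^{a-b}$. It is opposite to the endomorphism algebra of the free graded $D$-module with generators in degrees $0$ and $1$. As this module is projective, $Y\mapsto Y_0\oplus Y_1$ is a bijection from the simple graded modules with $Y_0\oplus Y_1\ne0$ to the irreducible $\mathcal A$-modules.

Define an automorphism $\gamma$ of $\mathcal A$, of order two, by $\gamma(m)_{ab}=\sigma(m_{1-a,1-b})$. Twisting by $\gamma$ replaces $Y_j$ by $Y_{1-j}$ and interchanges $x_i$ with $\der_i$. So it sends $k$ to $N-k$ and $Z$ to $Z^T$. Since $\sigma(\theta)=\theta+n$, it sends $c$ to $c+1+n$.

Let $\tilde{\mathcal A}=\mathcal A\rtimes\langle\gamma\rangle$ and $\pi={\rm diag}(1,0)$. Then $\gamma\pi\gamma=1-\pi$, so $\pi$ generates the unit ideal. By Lemma \ref{two},
$$\pi\tilde{\mathcal A}\pi\cong D^0\oplus D^{-1}\sigma\cong U.$$
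Thus $M\mapsto\pi M$ is an equivalence from $\tilde{\mathcal A}$-modules to $U$-modules, and it halves dimensions. For $S=Y_0\oplus Y_1$ it sends the induced module $S\oplus\gamma S$ to $Y_0\oplus\gamma Y_1=\Phi(Y)$.

Every irreducible $\tilde{\mathcal A}$-module is finite-dimensional. So it is a quotient of $S\oplus\gamma S$ for an irreducible $\mathcal A$-module $S$, which is unique up to twisting. If $\gamma S\not\cong S$, the induced module is irreducible. If $\gamma S\cong S$, rescale an intertwiner so that its square is $1$. This makes $S$ an $\tilde{\mathcal A}$-module, and the induced module is $S\otimes K[{\bf Z}/2]$. As $p=2$, both its composition factors are $S$. $\square$

\medskip
{\bf Proof of Theorem \ref{main} and Corollary \ref{char}.}

i) Let $p=0$. Complete reducibility follows from Lemma \ref{pres} and Weyl's theorem. A dominant weight has $\mu_1\ge0$, so Lemma \ref{hw} forces $\mu=(t,0,\ldots,0)$. This weight is realized by $u_1^t\in S(V)$. For $p>0$ complete reducibility fails by Lemma \ref{nonss}. In that case irreducible modules over any finite-dimensional Lie algebra are finite-dimensional \cite{J2}.

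ii) We combine Theorem \ref{morita} with the classification for $sl_2$ \cite{RS}, \cite[\S5]{J2}. For nonzero semisimple $\eta$, the algebra $U_\eta(sl_2)$ has $p$ irreducible modules, all of dimension $p$. For nonzero nilpotent $\eta$ it has $(p+1)/2$, all of dimension $p$. For $\eta=0$ it has one of each dimension $1,\ldots,p$. Since $\dim U_\eta(sl_2)=p^3$, it is semisimple exactly in the first case.

iii) The list of modules is Lemma \ref{list}. Put $y=X^{-1}$. The character of $B$ as an $SO(V)\times SL_2$-module is
$$X^s\prod_\varepsilon\frac{1-y^pe^{p\varepsilon}}{1-ye^\varepsilon}.$$
Apply Lemma \ref{mult}, with $\ell=s-d+1$, to each $SO(V)$-weight space of $B$. It shows that the coefficient in Corollary \ref{char} is $\ch M_{\ell-1}(B)$. The corollary now follows from Theorem \ref{howe}, and the coefficient in iii) is $\dim M_{\ell-1}(B)$.

If $\ell\ge p$, then $\lambda=\lambda(d)$ is a restricted weight. By Curtis's theorem \cite[II.3.15]{J1}, $M_{\ell-1}(B)=L(\lambda)$ is irreducible over $\g$, so it is $L_d$.

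If $\ell<p$, then $\lambda=(p-1,\ldots,p-1,t)$, with $t>0$ for even $N$ and $2t>p$ for odd $N$. Let $\omega=(\frac12,\ldots,\frac12)$. In the basis of fundamental weights, $\lambda-p\omega$ has coordinates
$$(0,\ldots,0,p-1-t,t-1)\quad\text{or}\quad(0,\ldots,0,p-1-t,2t-p),$$
respectively. It is restricted, so $L(\lambda-p\omega)=L_d$ over $\g$. Steinberg's tensor product theorem \cite[II.3.17]{J1} gives $\dim L(\lambda)=\dim L_d\cdot\dim L(\omega)$. The minuscule module $L(\omega)$ has dimension $2^r$ for odd $N$ and $2^{r-1}$ for even $N$. For even $N$ the module $M_{\ell-1}(B)$ has two summands of equal dimension. In both cases $\dim M_{\ell-1}(B)=2^r\dim L_d$.

iv) This is Theorem \ref{even}. The fixed parameters occur only for even $N$, and they are $k=N/2$ and the pairs $(Z,c)$ with $Z=Z^T$. $\square$

\end{document}
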